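\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TO}{\widetilde{\OO}}
\newcommand{\TS}{\widetilde{\SSS}}
\newcommand{\TC}{\widetilde{C}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Super-alternative rings]{On super-alternative rings and doubles of quaternion and octonion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Math. Subj. Class.} 17A35, 17A70, 17A75, 17D05.}

\begin{abstract}
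A $\ZZ_2$-graded ring is super-alternative if its homogeneous elements satisfy the two alternative laws. Bre\v sar, \v Semrl and \v Spenko proved that there are seven super-alternative locally complex real algebras, one of them being the sedenions. We classify the super-alternative rings whose nonzero homogeneous elements are invertible. Nothing is assumed about the ground field, the characteristic, the dimension, or the equations satisfied by elements. Such a ring is either alternative or arises from a quaternion or octonion algebra by one of two doubling constructions. In fact, it suffices that one odd element is invertible and that the even part is a simple unital ring (Artinian, if the characteristic is $2$). Over $\RR$ we obtain exactly $21$ finite dimensional super-alternative graded division algebras.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Frobenius and Zorn, $\RR$, $\CC$, $\HH$ and $\OO$ are the only finite dimensional alternative real division algebras. There are two classical ways of going further. Bruck and Kleinfeld \cite{BK, Kl} and Skornyakov \cite{Skor} removed the field and the dimension from the statement: an alternative division ring is associative or is an octonion algebra over its centre. Wall \cite{W} kept the field, introduced a $\ZZ_2$-grading, and asked only for the nonzero homogeneous elements to be invertible. This gives ten associative algebras.

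The sedenions $\SSS$ are not alternative, so neither result reaches them. Bre\v sar, \v Semrl and \v Spenko \cite{BSS} noticed that $\SSS$ is {\em super-alternative}: it has a $\ZZ_2$-grading whose homogeneous elements satisfy the alternative laws. They called a real unital algebra {\em locally complex} if each nonscalar element generates a copy of $\CC$. Their main theorem \cite[Theorem 5.7]{BSS} states that the super-alternative locally complex algebras are $\RR$, $\CC$, $\HH$, $\OO$, $\SSS$, and two further algebras $\TO$ and $\TS$, of dimensions $8$ and $16$. Local complexity is used throughout their proof, as it supplies the anticommuting square roots of $-1$ from which the multiplication tables are built.

The aim of this paper is to remove local complexity, and the real field with it. We prove an analogue of the Bruck--Kleinfeld--Skornyakov theorem for super-alternative rings.

In Section 3 we attach two super-alternative algebras, $C(D,\mu)$ and $\TC(D,\mu)$, to a quaternion or octonion algebra $D$ and a parameter $\mu$. The first is the Cayley--Dickson double, except that in characteristic $2$ it also admits certain noncentral parameters. The second includes $\TO$ and $\TS$.

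Sections 4 and 5 lead to the main result, Theorem \ref{MT}. It concerns a super-alternative ring $A$ which has an invertible odd element and whose even part $D$ is simple and unital. (If $D$ is associative of characteristic $2$, we also need it to be Artinian.) The theorem says that $A$ is associative, or is a quadratic scalar extension of an octonion algebra, or is one of $C(D,\mu)$ and $\TC(D,\mu)$. In particular, if $A$ is not associative, then it is automatically an algebra of dimension $8$ or $16$ over the centre of $D$. We also decide when two doubles are isomorphic.

Section 6 contains the consequences. We describe all super-alternative graded division rings, in every characteristic, and characterize sedenion algebras over arbitrary fields. Over $\RR$ we get a list of $21$ graded algebras, which contains both Wall's ten and the seven algebras of \cite{BSS}.

The closest earlier work is \cite{BSS}, to which we owe the notions of super-alternativity and of an alter-scalar. Locally complex algebras were studied further in \cite{Sm}, and alternative real graded division algebras were classified, for abelian grading groups, by Bahturin and Kochetov \cite{BaK}. We are not aware of a previous extension of \cite[Theorem 5.7]{BSS}. The formula defining $\TC(D,-1)$ is the product $P_{28}$ in Bales' catalog \cite{Bal}. Doubles of quaternion algebras with a noncentral parameter, under other multiplication rules, were studied by Pumpl\"un \cite{Pu}. Our methods come largely from the theory of Jordan homomorphisms, surveyed in \cite{BZ}.

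\section{Preliminaries}

Rings and algebras need not be associative. We write
$$[a,b]=ab-ba,\qquad a\bullet b=ab+ba,\qquad (a,b,c)=(ab)c-a(bc).$$
An element $u$ of a ring is {\em invertible} if the maps $x\mapsto ux$ and $x\mapsto xu$ are bijective. In a unital alternative ring this is the usual notion.

A $\ZZ_2$-graded ring $A=A_0\oplus A_1$ is {\em super-alternative} if
\begin{equation}\label{alt}
u(ux)=u^2x,\qquad (xu)u=xu^2
\end{equation}
for all $u\in A_0\cup A_1$ and $x\in A$. For $u,v$ of the same parity we then have
\begin{equation}\label{lin}
u(vx)+v(ux)=(u\bullet v)x,\qquad (xu)v+(xv)u=x(u\bullet v).
\end{equation}
We call $A\ne0$ a {\em graded division ring} if all its nonzero homogeneous elements are invertible. Adapting a term from \cite{BSS}, we call $0\ne v\in A_1$ an {\em odd alter-scalar} if $x(xv)=x^2v$ for all $x\in A$.

The even part of a super-alternative ring is alternative. In alternative rings we freely use Artin's theorem, the skew-symmetry of the associator, and the Moufang identities $a(b(ac))=(aba)c$ and $((ca)b)a=c(aba)$. For these, and for the next paragraph, see \cite{ZSSS}.

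Let $D$ be a quaternion or octonion algebra, possibly split, over a field $Z$. It has a standard involution $a\mapsto\bar a$, a trace $t(a)=a+\bar a$, and a multiplicative norm $n(a)=a\bar a$. The bilinear form $t(a\bar b)$ is nondegenerate, and
\begin{equation}\label{comp}
a^2-t(a)a+n(a)=0,\qquad a(\bar ab)=n(a)b=(ba)\bar a .
\end{equation}
An element is invertible exactly when its norm is nonzero. Only the elements of $Z$ commute with all of $D$. The nucleus $N(D)=\{c\,|\,(c,D,D)=0\}$ is $D$ for quaternions and $Z$ for octonions. It is also well known that an octonion algebra has no nonzero proper one-sided ideals.

\begin{lemma}\label{Loct}
Let $D$ be an octonion algebra over $Z$, and let $d,y\in D$ with $d\notin Z$.
\begin{enumerate}
\item[(i)] If $(da)y=a(dy)$ for all $a\in D$, then $y=0$.
\item[(ii)] If $(da)y=d(ay)$ for all $a\in D$, then $y\in Z+Zd$.
\end{enumerate}
\end{lemma}

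\begin{proof}
We first note that $\dim(Z+Dx)\ge5$ for every $x\ne0$. This is clear if $n(x)\ne0$. If $n(x)=0$, then $n$ vanishes on $Dx$, so $1\notin Dx$. By \eqref{comp}, $n$ also vanishes on the kernel of $a\mapsto ax$. This kernel thus has dimension at most $4$, and so $\dim Dx\ge4$.

Let $\equiv$ denote congruence modulo $Z$. Linearizing \eqref{comp} gives
\begin{align*}
(da)y&=t(ay)d-(d\bar y)\bar a\equiv t(ay)d+a(y\bar d),\\
d(ay)&=t(da)y-\bar a(\bar dy)=t(da)y-t(a)\bar dy+a(\bar dy).
\end{align*}
In case (i) we get $a(dy-y\bar d)\equiv t(ay)d$ for all $a$. The first paragraph forces $dy=y\bar d$. Hence $t(ay)=0$ for all $a$, and $y=0$.

In case (ii) we get
$$a(y\bar d-\bar dy)\equiv t(da)y-t(a)\bar dy-t(ay)d.$$
The span of $1,y,\bar dy,d$ has dimension at most $4$, so $y\bar d=\bar dy$. If $1,d,y$ were linearly independent, we could choose $a$ with $t(a)=t(da)=0$ and $t(ay)=1$. This would give $d\in Z$.
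\end{proof}

A {\em Jordan homomorphism} is an additive map $\varphi$ satisfying $\varphi(a^2)=\varphi(a)^2$ and $\varphi(aba)=\varphi(a)\varphi(b)\varphi(a)$. We shall quote the following results.

\smallskip
(R1) A simple unital alternative ring is associative or is an octonion algebra over its centre (Kleinfeld \cite{Kl}).

(R2) Let $R$ be a unital associative ring and $k\ge2$. A Jordan homomorphism from $M_k(R)$ into an associative ring is the sum of a homomorphism and an antihomomorphism whose images annihilate each other (Jacobson and Rickart \cite[Theorem 7]{JR}).

(R3) Let $D$ be a simple unital associative ring with centre $Z$. If $\sum x_iay_i=0$ for all $a\in D$ and the $x_i$ are linearly independent over $Z$, then all $y_i$ are $0$. If $D\ne Z$ and every element of $D$ has degree at most $2$ over $Z$, then $D$ is a quaternion algebra. (The second fact follows from Kaplansky's theorem on primitive PI-rings. See \cite{Br} for both.)

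(R4) Let $D$ be a simple associative ring of characteristic not $2$. Its only additive subgroups $I$ with $I\bullet D\subseteq I$ are $0$ and $D$. A Jordan homomorphism from an associative ring onto $D$ is a homomorphism or an antihomomorphism (Herstein \cite{He}, Smiley \cite{Smi}).

(R5) A simple unital ring of characteristic not $2$ that satisfies one of the two alternative laws is alternative (Skosyrskii \cite{Sko}).
\smallskip

The last two results are needed only for even parts that are not Artinian. In particular, our results on graded division rings do not depend on them.

\section{Two doubling constructions}

In this section $D$ is a quaternion or octonion algebra over $Z$. We define two graded $Z$-algebras on the space $D\oplus De$, with even part $D$.

\begin{example}
Let $\mu\in N(D)$ be invertible with $\bar\mu=\mu$, and put $a'=\mu^{-1}\bar a\mu$. The algebra $C(D,\mu)$ is defined by
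$$
a(be)=(ba)e,\qquad (be)a=(ba')e,\qquad (ae)(be)=\bar ba\mu .
$$
For $\mu\in Z$ this is the Cayley--Dickson double of $D$. It is then an octonion algebra if $D$ is a quaternion algebra. If $D$ is an octonion algebra, the double is not alternative, and we call it a {\em sedenion algebra}. Thus $C(\HH,-1)=\OO$ and $C(\OO,-1)=\SSS$. A parameter $\mu\notin Z$ is possible only for quaternion algebras of characteristic $2$, where any invertible $\mu$ of trace $0$ is allowed.
\end{example}

\begin{example}
Let $0\ne\mu\in Z$. The algebra $\TC(D,\mu)$ is defined by
$$
a(be)=(ab)e,\qquad (be)a=(\bar ab)e,\qquad (ae)(be)=\mu a\bar b .
$$
\end{example}

In both algebras $(de)^2=n(d)\mu$. The formulas show that $d$ and $de$ are invertible whenever $n(d)\ne0$.

\begin{lemma}\label{Lex}
The algebras $C(D,\mu)$ and $\TC(D,\mu)$ are super-alternative. The algebra $C(D,\mu)$ has an odd alter-scalar if and only if $\mu\in Z$, while $\TC(D,\mu)$ never has one. In particular, $\TC(D,\mu)$ is not alternative.
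\end{lemma}

\begin{proof}
For even $u$, \eqref{alt} follows from the alternativity of $D$. Let $u=de$, $v=ce$ and $a\in D$. In $C(D,\mu)$ we have $\ov{a'}\mu=\mu a$, $\mu'=\mu$ and $(\bar cd\mu)'=\bar dc\mu$. Hence, by \eqref{comp},
\begin{align*}
(au)u&=\bar d(da)\mu=au^2, & u(ua)&=(\ov{a'}\,\bar d)d\mu=u^2a,\\
(vu)u&=(d(\bar dc\mu))e=vu^2, & u(uv)&=(d(\bar dc\mu))e=u^2v.
\end{align*}
In $\TC(D,\mu)$ we have
$$(au)u=\mu(ad)\bar d,\qquad u(ua)=\mu d(\bar da),\qquad (vu)u=u(uv)=\mu((c\bar d)d)e,$$
and \eqref{comp} applies again.

Consequently, $v\ne0$ is an odd alter-scalar exactly when $(a\bullet u)v=a(uv)+u(av)$ for all $a$ and $u$. In $C(D,\mu)$ this condition reads
$$\bar c(d(a+a'))=a(\bar cd)+(\bar a\bar c)d\quad\mbox{for all $a,d\in D$.}$$
If $\mu\in Z$, it holds for $c=1$. If $\mu\notin Z$, then $D$ is associative and the condition says that $\bar cD(a'-\bar a)=0$ for all $a$, so $c=0$. In $\TC(D,\mu)$ the condition reads $\bar a(d\bar c)=d(\bar c\bar a)$. Taking $d=1$ gives $c\in Z$, and then $c=0$ because $D$ is not commutative.
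\end{proof}

\section{The action of the even part}

In this section and the next, {\em $A=D\oplus M$ is a super-alternative ring whose even part $D$ is a simple unital ring with centre $Z$, and $w\in M$ is invertible. If $D$ is associative of characteristic $2$, we assume that it is Artinian.} By (R1), $D$ is associative or an octonion algebra.

For $a\in D$ define $L_a:M\to M$ by $L_au=au$. Then $L_a^2=L_{a^2}$. In characteristic $2$ this identity alone does not make $L$ a Jordan homomorphism, so we use the odd products as well.

\begin{lemma}\label{Ljor}
The unity of $D$ is the unity of $A$, and $L_aL_bL_a=L_{aba}$ for all $a,b\in D$.
\end{lemma}

\begin{proof}
An additive map $E:M\to M$ satisfying $(Eu)u=0$ for all $u$ must be zero. Indeed, $(Ew)w=0$ gives $Ew=0$, and then $(Eu)w=-(Ew)u=0$ gives $Eu=0$. Applying this to $Eu=1u-u$ we get $1u=u$. By symmetry, $u1=u$.

Put $B_a(u,v)=(a,u,v)$ for $u,v\in M$. Expanding and using \eqref{alt}, we find
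$$
B_a(u,u)=0,\qquad B_a(au,u)=0,\qquad B_{a^2}(u,v)=B_a(au,v)+aB_a(u,v).
$$
Linearizing the first two identities gives
$$B_a(au,v)=B_a(u,av),\qquad B_a(bu,u)=-B_b(au,u).$$
Now linearize the last identity in $u$, with $au$ as the second element. This yields
\begin{align*}
B_a(b(au),u)+B_a(bu,au)&=-B_b(a^2u,u)=B_{a^2}(bu,u)\\
&=B_a(a(bu),u)+aB_a(bu,u)\\
&=B_a(bu,au)-aB_b(au,u).
\end{align*}
So $B_a(b(au),u)+aB_b(au,u)=0$, which says that $(a(b(au)))u=a(b(au^2))$. By the Moufang identity in $D$, the right-hand side is $(aba)u^2=((aba)u)u$. The first paragraph now applies to $E=L_aL_bL_a-L_{aba}$.
\end{proof}

Let $e\in M$ be such that $d\mapsto de$ is a bijection from $D$ onto $M$. We call $e$ a {\em direct generator} if $a(be)=(ab)e$ for all $a,b\in D$, and a {\em reverse generator} if $a(be)=(ba)e$ for all $a,b\in D$. We shall show that a generator of one of the two kinds exists.

\begin{lemma}\label{Lass}
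If $D$ is associative, then $w$ is a direct or a reverse generator.
\end{lemma}

\begin{proof}
Define a biadditive product $\circ$ on $D$ by $a(bw)=(a\circ b)w$. It has unity $1$. By \eqref{alt} and Lemma \ref{Ljor},
\begin{equation}\label{circ}
a\circ a=a^2,\qquad a\circ(a\circ b)=a^2\circ b,\qquad c\circ(a\circ c)=cac.
\end{equation}

Suppose first that $D$ is a division ring. We adapt Hua's argument \cite{Hua}. Put $x=a\circ b$. Linearizing the third identity in \eqref{circ} gives
$$
xab+bax=x\circ(a\circ b)+b\circ(a\circ x)=x^2+b\circ(a^2\circ b)=x^2+ba^2b.
$$
That is, $(x-ba)(x-ab)=0$. So $a\circ b\in\{ab,ba\}$ for each pair $a,b$. A group is not the union of two proper subgroups. Applying this first in $b$ and then in $a$, we see that the same alternative holds for all pairs.

Suppose next that $D$ is Artinian but not a division ring. By (R2), $M=M_1\oplus M_2$, where both summands are invariant under $L_D$, and $L$ is a homomorphism on $M_1$ and an antihomomorphism on $M_2$. Write $w=w_1+w_2$ accordingly. Then $I=\{c\in D\,|\,cw_1=0\}$ is a left ideal, $J=\{c\in D\,|\,cw_2=0\}$ is a right ideal, and $JDI\subseteq I\cap J=0$. Hence $I=0$ or $J=0$. Since $Iw=M_2$ and $Jw=M_1$, the conclusion follows.

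Finally, suppose that $D$ is not Artinian, so that its characteristic is not $2$. Since $a\circ b+b\circ a=a\bullet b$, (R4) shows that the ring $(D,\circ)$ is simple. It is left alternative by \eqref{circ}, and hence alternative by (R5).

Assume that $(D,\circ)$ is an octonion algebra over a field $F$. For $z\in F$ we then have, in $D$,
$$[[z,a],b]=z\bullet(a\bullet b)-a\bullet(z\bullet b)=0.$$
So $[z,a]$ and $z[z,a]=[z,za]$ lie in $Z$ for all $a$, which forces $z\in Z$. Moreover, $z\circ a=\frac12z\bullet a=za$. Thus $D$ has dimension $8$ over the central subfield $F$ and is Artinian, a contradiction. By (R1), $(D,\circ)$ is therefore associative. It remains to apply (R4) to the identity map $(D,\circ)\to D$.
\end{proof}

\begin{lemma}\label{Lcl}
If $D$ is an octonion algebra, then $M$ contains a direct or a reverse generator.
\end{lemma}

\begin{proof}
We begin by showing that
\begin{equation}\label{zlin}
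L_{za}=L_zL_a=L_aL_z\quad\mbox{for all $z\in Z$, $a\in D$.}
\end{equation}
Fix $z\in Z$ and let $D^0=\ker t$. From $a\bullet b=t(a)b+t(b)a-t(a\bar b)$ we see that $Z=\{a\bullet b\,|\,a,b\in D^0\}$.

Let the characteristic be different from $2$. We have
$$[[L_a,L_b],L_c]=L_{a\bullet(b\bullet c)-b\bullet(a\bullet c)},$$
and this vanishes if one of $a,b,c$ lies in $Z$. By the Jacobi identity, $L_z$ commutes with every $[[L_a,L_b],L_c]$. Given $a\in D^0$, choose $c\in D^0$ with $a\bullet c=0$ and $c^2\ne0$, and put $b=c/(4c^2)$. Then $[[L_a,L_b],L_c]=L_a$. So $L_z$ commutes with $L_{D^0}$, hence also with $L_Z$, and thus with $L_D$. Now \eqref{zlin} follows from $2L_{za}=L_z\bullet L_a$.

Let the characteristic be $2$. Then $2M=0$ and $L_z\bullet L_a=L_{2za}=0$, so $L_z$ commutes with $L_D$. The additive group $W=\{b\in D\,|\,L_{zb}=L_zL_b\}$ contains $1$, and $aWa\subseteq W$ for all $a$ by Lemma \ref{Ljor}. Hence $W$ contains all squares and all $a\bullet b$. In particular, $Z\subseteq W$. Fix $a$ with $t(a)=1$. For $b\in D^0$ we have $a\bullet b\in b+Z$, so $D^0\subseteq W$. Also $t(aba)=t(ab)$ for $b\in D^0$, and this is not always $0$ since $a\notin Z$. Therefore $W\supseteq D^0+aD^0a=D$, which proves \eqref{zlin}.

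Thus $M=Dw$ is an $8$-dimensional vector space over $Z$, and we can use the classical Clifford algebra argument from the theory of composition of quadratic forms. Let $U$ be the associative $Z$-algebra generated by symbols $X_a$, linear in $a\in D$, subject to $X_1=1$ and $X_a^2=X_{a^2}$. It is spanned by the ordered square-free monomials in seven generators, so $\dim U\le2^7$.

The space $D$ is a $U$-module in two ways, through left and through right multiplication. Both modules are absolutely irreducible. A homomorphism $f$ from the second to the first satisfies $f(da)=af(d)$. For $y=f(1)$ this gives $f(a)=ay$ and $(da)y=a(dy)$, so $f=0$ by Lemma \ref{Loct}\,(i). It follows that $U\cong M_8(Z)\times M_8(Z)$, and that $M$ is isomorphic to one of these two modules. The element of $M$ corresponding to $1$ is the required generator.
\end{proof}

\section{Super-alternative rings with simple even part}

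Fix a direct or reverse generator $e$, taking $e=w$ if $D$ is associative. Write $a\circ b$ for $ab$ in the direct case and for $ba$ in the reverse case. Put
$$q=e^2,\qquad \tau(d)=e(de).$$
Then $\tau:D\to D$ is additive, $\tau(1)=q$, and $(de)e=dq$. We record some formulas valid for all $a,b,d\in D$. The second identity in \eqref{lin}, with $u=e$ and $v=de$, gives

\smallskip
(a) $(ae)(de)=a\tau(d)+a(dq)-(a\circ d)q$. In particular, $(de)^2=d\tau(d)$.
\smallskip

\noindent The identity $(av)v=av^2$ for $v=de$ therefore becomes

\smallskip
(b) $((a\circ d)e)(de)=a(d\tau(d))$.
\smallskip

\noindent Left multiplication by $e$ commutes with its square, which is left multiplication by $q$. Hence

\smallskip
(c) $\tau(q\circ d)=q\tau(d)$.
\smallskip

\noindent The first identity in \eqref{lin} gives

\smallskip
(d) $e((de)b)=(\tau(d)+dq)b-(de)(eb)$.
\smallskip

\noindent Finally, from $e(de)=\tau(d)$, $e(ed)=qd$ and $(de)e=dq$ we obtain

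\smallskip
(e) $e$ is invertible if and only if $q$ is invertible in $D$ and $\tau$ is bijective.
\smallskip

We treat the reverse case first. If $D$ is commutative, the two kinds of generators coincide, and we count this as the direct case.

\begin{lemma}\label{case1}
If $D$ is not commutative and $e$ is a reverse generator, then $D$ is a quaternion or octonion algebra and $A\cong C(D,q)$.
\end{lemma}

\begin{proof}
We claim that $D$ is a quaternion or octonion algebra and that $\tau(d)=\bar dq$. By additivity it is enough to prove this formula for $d\notin Z$.

Let $D$ be associative. Then $q$ is invertible, and we put $\hat d=\tau(d)q^{-1}$. Combining (a) and (b) gives $[d,a]\hat d=d[d,a]$, that is,
$$d^2a-da(d+\hat d)+ad\hat d=0\quad\mbox{for all $a\in D$.}$$
By (R3), the elements $1,d,d^2$ are linearly dependent over $Z$ for every $d$, and so $D$ is a quaternion algebra. The identity now reads
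$$da(t(d)-d-\hat d)+a(d\hat d-n(d))=0.$$
For $d\notin Z$, (R3) yields $\hat d=\bar d$.

Let $D$ be an octonion algebra, and put $y=\tau(d)-\bar dq$. By (a), $(ae)(de)=ay+(\bar da)q$. Hence (b) says that $(da)y=a(dy)$ for all $a$. For $d\notin Z$, Lemma \ref{Loct}\,(i) gives $y=0$. The claim is proved.

In both cases (a) now reads $(ae)(de)=(\bar da)q$. Since $1\in Mw\subseteq Dq$, the element $q$ is invertible, and so is $e$ by (e). Taking $d=1$ in (c) gives $\bar qq=q^2$, so $\bar q=q$.

Put $b'=q^{-1}\bar bq$. Then $e(b'e)=\ov{b'}q=qb=e(eb)$, so $eb=b'e$. By (d),
$$e((de)b)=t(d)\ov{b'}q-(\ov{b'}d)q=(\ov{b'}\,\bar d)q=e((db')e).$$
Therefore $(de)b=(db')e$.

It remains to check that $q\in N(D)$. For $u=ce$ and $v=de$, the identity $(uv)v=uv^2$ says that $d((\bar dc)q)=n(d)cq$. Replacing $d$ by $d+1$ gives $d(cq)+(\bar dc)q=t(d)cq$, that is, $d(cq)=(dc)q$.
\end{proof}

The direct case needs some preparation when $D$ is not associative.

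\begin{lemma}\label{Lprep}
Let $D$ be an octonion algebra and $e$ a direct generator. Then $e$ is invertible, $q\in Z$, and $\tau(d)=pd+\ell(d)$ for some $p\in Z$ and some additive map $\ell:D\to Z$.
\end{lemma}

\begin{proof}
Put $g(d)=\tau(d)-qd$. By (a) and \eqref{lin}, $(ae)(de)=ag(d)+(aq)d$. Since $((ad)q)d=a(dqd)$, (b) reduces to $(a,d,g(d))=0$. Lemma \ref{Loct}\,(ii) shows that $g(d)\in Z+Zd$ for $d\notin Z$. If $z\in Z$, then $g(z)=g(d+z)-g(d)$ lies in $Z+Zd$ for every $d\notin Z$, so $g(z)\in Z$.

Thus $g$ induces an additive map on $D/Z$ that sends each vector to a multiple of itself. Comparing the multipliers of two independent vectors with that of their sum, we see that this map is multiplication by a fixed $\gamma\in Z$. With $p=q+\gamma$ we get
$$\tau(d)=pd+\ell(d),\qquad (ae)(de)=(ap)d+\ell(d)a,$$
where $\ell:D\to Z$ is additive.

Suppose that $q\notin Z$. By (c), $\ell(qd)=\ell(d)q$. Hence $\ell=0$ and $p=\tau(1)=q$. Since $1\in Mw$, we have $(aq)d=1$ for some $a,d$, so $q$ is invertible. Multiplying $(ev)v=ev^2$, where $v=de$, from the left by $e$ gives $q(qd^2)=q(dqd)$. Thus $qd^2=dqd$. Replacing $d$ by $d+1$ we get $qd=dq$ for all $d$, a contradiction.

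So $p,q\in Z$ and $(ae)(de)=a\tau(d)$. Write $w=xe$. The map $d\mapsto w(de)=x\tau(d)$ is a bijection of $D$. Hence $x$ is invertible and $\tau$ is bijective. In particular $q=\tau(1)\ne0$, and $e$ is invertible by (e).
\end{proof}

Until the end of the proof of Lemma \ref{case3}, let $e$ be a direct generator. Whether or not $D$ is associative, we now know that $e$ is invertible and that $q$ is an invertible element of the nucleus of $D$. Define $\sigma(d)=q^{-1}\tau(d)$. This is an additive bijection of $D$ with $\sigma(1)=1$, and it determines the multiplication of $A$:

\smallskip
(f) $de=e\sigma(d)$, \ $(ae)(de)=aq\sigma(d)$, \ and \ $(ec)b=e(cb)$.
\smallskip

\noindent The first formula holds because $e(de)=q\sigma(d)=e(e\sigma(d))$. The second is (a), and it says that $(ae)v=a(ev)$ for $v\in M$. In particular $(de)(eb)=dqb$, so (d) becomes $e(vb)=(ev)b$ for $v\in M$. Taking $v=ec$ gives $e((ec)b)=qcb=e(e(cb))$, whence the third formula.

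Writing out $(uv)v=uv^2$ for $u=ce$ and $v=de$, we get

\smallskip
(g) $\sigma\bigl((cq\sigma(d))d\bigr)=\sigma(c)\bigl(dq\sigma(d)\bigr)$. In particular, $\sigma(cq)=\sigma(c)q$.
\smallskip

\noindent We shall also use the following observation.

\smallskip
(h) If $D$ is not commutative, $q\in Z$, and $\sigma(d)d\in Z$ for all $d$, then $D$ is a quaternion or octonion algebra and $A\cong\TC(D,q)$.
\smallskip

\noindent Indeed, replacing $d$ by $d+1$ shows that $d+\sigma(d)\in Z$. We trivially have
\begin{equation}\label{quad}
d^2-(d+\sigma(d))d+\sigma(d)d=0.
\end{equation}
If $D$ is associative, it is therefore a quaternion algebra by (R3). In either case \eqref{quad} gives $\sigma(d)=\bar d$ for $d\notin Z$, and hence for all $d$. By (f), $(ae)(be)=qa\bar b$ and $(be)a=e(\bar ba)=(\bar ab)e$, as required.

\begin{lemma}\label{case2}
If $D$ is an octonion algebra and $e$ is a direct generator, then $A\cong D\otimes_Z Z[X]/(X^2-q)$ or $A\cong\TC(D,q)$.
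\end{lemma}

\begin{proof}
By Lemma \ref{Lprep}, $q\in Z$ and $\sigma(d)=\alpha d+\lambda(d)$, with $\alpha\in Z$ and $\lambda:D\to Z$ additive. Put $x=\sigma(d)d=d\sigma(d)$. Since $\sigma(d)\in Z+Zd$, we have $(c\sigma(d))d=cx$. So (g) gives $\sigma(cx)=\sigma(c)x$, that is, $\lambda(cx)=\lambda(c)x$ for all $c$.

If $\lambda\ne0$, it follows that $x\in Z$ for every $d$, and (h) applies. If $\lambda=0$, then $\sigma$ is the identity, and (f) describes the multiplication of $D\otimes_Z Z[X]/(X^2-q)$.
\end{proof}

The last case is handled by commutator calculations in the style of Herstein's work on subrings that are Lie ideals \cite{He}.

\begin{lemma}\label{case3}
If $D$ is associative and $e$ is a direct generator, then either $A$ is associative, or $D$ is a quaternion algebra and $A\cong\TC(D,q)$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is multiplicative. By (g), $\sigma(q)=q$ and $q\sigma^2(d)\sigma(d)=dq\sigma(d)$. Replacing $d$ by $d+1$ gives $\sigma^2(d)=q^{-1}dq$. So we can form the associative crossed product $D\oplus DX$, with $dX=X\sigma(d)$ and $X^2=q$. By (f), it is isomorphic to $A$.

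Suppose from now on that $\sigma$ is not multiplicative. Consider the subring
$$K=\{x\in D\,|\,\sigma(cx)=\sigma(c)\sigma(x)\mbox{ for all $c\in D$}\}.$$
By (g), it contains $1$, $q$, $q^{-1}$, and all $q\sigma(d)d$. Hence, for all $c,d\in D$,
\begin{equation}\label{inK}
\sigma(d)d\in K,\qquad \sigma(c)d+\sigma(d)c\in K,\qquad s(d):=d+\sigma(d)\in K.
\end{equation}

\smallskip
{\sc Claim 1}: If $Dy\subseteq K$, then $y=0$.
\smallskip

For $x\in Dy$ both $x$ and $dx$ lie in $K$, so $\sigma(cd)\sigma(x)=\sigma(cdx)=\sigma(c)\sigma(d)\sigma(x)$. As $\sigma(Dy)=D\sigma(y)$, we get
$$(\sigma(cd)-\sigma(c)\sigma(d))D\sigma(y)=0\quad\mbox{for all $c,d\in D$.}$$
Since $D$ is simple, $\sigma(y)=0$.

\smallskip
{\sc Claim 2}: $\sigma(x)=x$ for all $x\in K$.
\smallskip

We have $\sigma(x)=s(x)-x\in K$. Therefore $d(x-\sigma(x))=s(dx)-s(d)\sigma(x)$ lies in $K$ for all $d$, and Claim 1 applies.

\smallskip
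{\sc Claim 3}: $K\subseteq Z$.
\smallskip

Let $x\in K$ and $d\in D$. Taking $c=x$ in \eqref{inK} and subtracting $s(d)x$, we get $[x,d]\in K$. Taking $c=dx$ and subtracting $2\sigma(d)dx$, we get $\sigma(d)[x,d]\in K$. Hence $d[x,d]\in K$ as well.

For $x,y\in K$ we have $d[x,y]=[x,dy]-[x,d]y\in K$ for all $d$. By Claim 1, $K$ is commutative. Consequently
$$0=[x,d[x,d]]=[x,d]^2\quad\mbox{for all $x\in K$, $d\in D$.}$$
Put $y=[x,d]$. Then $y\in K$ and $y^2=0$, so $ycycy=[y,c]^2y=0$ for all $c\in D$. Thus $yD$ is a nil right ideal. The Jacobson radical of a simple unital ring is $0$, so $y=0$. This proves the claim.
\smallskip

If $D$ is not commutative, the lemma now follows from (h). It remains to exclude the possibility that $D$ is a field. In that case $D$ is integral over $K$ by \eqref{quad}, so $K$ is a subfield, and every element has degree at most $2$ over it. By Claim 2, $\sigma$ is $K$-linear.

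If $D=K(c)$ with $c\notin K$, then $\sigma(c)=s(c)-c$ is a root of the minimal polynomial of $c$, so $\sigma$ is an automorphism. Otherwise, for each $c\notin K$ we can choose $d\notin K(c)$. Then $1,c,d,cd$ are linearly independent over $K$, while $s(c)d+s(d)c-2cd\in K$ by \eqref{inK}. Hence $2=0$ and $s(c)=0$, so that $\sigma$ is the identity. In both cases $\sigma$ is multiplicative, contrary to our assumption.
\end{proof}

Lemmas \ref{Lass} and \ref{Lcl} provide a generator, and Lemmas \ref{case1}, \ref{case2} and \ref{case3} cover all possibilities for it. In view of Lemma \ref{Lex}, we have proved the main theorem.

\begin{theorem}\label{MT}
Let $A$ be a super-alternative ring that contains an invertible odd element, and whose even part $D$ is a simple unital ring with centre $Z$. If $D$ is associative of characteristic $2$, assume that it is Artinian. Then $A$ is associative, or is isomorphic to one of the following:
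\begin{enumerate}
\item[(i)] $D\otimes_Z Z[X]/(X^2-\mu)$ with $X$ odd, where $D$ is an octonion algebra and $0\ne\mu\in Z$;
\item[(ii)] $C(D,\mu)$, where $D$ is a quaternion or octonion algebra and $\mu=\bar\mu\in N(D)$ is invertible;
\item[(iii)] $\TC(D,\mu)$, where $D$ is a quaternion or octonion algebra and $0\ne\mu\in Z$.
\end{enumerate}
The isomorphism preserves the grading and is the identity on $D$. Conversely, all rings in {\rm (i)--(iii)} satisfy the hypotheses.
\end{theorem}

We do not know whether the Artinian condition in characteristic $2$ is necessary. It was used only in Lemma \ref{Lass}.

The same lemmas determine the isomorphisms between doubles.

\begin{proposition}\label{Piso}
The graded rings $C(D,\mu)$ and $C(D_1,\nu)$ are isomorphic if and only if $\nu=\varphi(n(c)\mu)$ for some ring isomorphism $\varphi:D\to D_1$ and some invertible $c\in N(D)$. The same holds with $\TC$ in place of $C$. The graded rings $\TC(D,\mu)$ and $C(D_1,\nu)$ are never isomorphic.
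\end{proposition}

\begin{proof}
By the defining formulas, the reverse generators of $C(D,\mu)$ are the elements $ce$ with $c\in N(D)$ invertible. The same elements are the direct generators of $\TC(D,\mu)$. They are invertible and have square $n(c)\mu$. Graded isomorphisms preserve generators of each kind, so the condition is necessary.

For sufficiency, apply Lemma \ref{case1}, \ref{case2} or \ref{case3} to the generator $ce$, recalling that $\TC(D,\mu)$ is not alternative. This gives $C(D,\mu)\cong C(D,n(c)\mu)$ and $\TC(D,\mu)\cong\TC(D,n(c)\mu)$, by isomorphisms that are the identity on $D$.

Finally, a reverse generator $ye$ of $\TC(D,\mu)$ would satisfy $a(dy)=(da)y$ for all $a,d$. For octonions, Lemma \ref{Loct}\,(i) gives $y=0$. For quaternions we get $[a,d]by=[a,db]y-d[a,b]y=0$ for all $a,b,d$, and again $y=0$.
\end{proof}

\section{Graded division rings and sedenions}

The first corollary extends the Bruck--Kleinfeld--Skornyakov theorem. It holds in every characteristic.

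\begin{corollary}\label{Cdiv}
A super-alternative graded division ring is associative, or is a trivially graded octonion division algebra, or is one of the rings {\rm (i)--(iii)} of Theorem \ref{MT} with $D$ a division algebra. Conversely, the rings {\rm (i)--(iii)} are graded division rings whenever $D$ is a division algebra.
\end{corollary}

\begin{proof}
The even part is an alternative division ring, so it is unital, simple and Artinian. Apply (R1) if the odd part is $0$, and Theorem \ref{MT} otherwise. The converse is clear from the multiplication rules.
\end{proof}

The rings in (i) are alternative, and so is $C(D,\mu)$ when $D$ is a quaternion algebra and $\mu\in Z$. Theorem \ref{MT} and Lemma \ref{Lex} therefore give a counterpart of \cite[Corollary 5.10]{BSS} over arbitrary fields, which includes the split algebras.

\begin{corollary}
A $\ZZ_2$-graded ring is a sedenion algebra with its standard grading if and only if it satisfies the hypotheses of Theorem \ref{MT}, has an odd alter-scalar, and is not alternative.
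\end{corollary}

We now return to real algebras.

\begin{corollary}\label{Creal}
Let $A\ne0$ be a real super-alternative algebra whose even part is algebraic (for instance, finite dimensional). Suppose that the product of two nonzero homogeneous elements is never $0$. Then $A$ is isomorphic, as a graded algebra, to exactly one of the following $21$ algebras:
\begin{enumerate}
\item[(i)] the ten finite dimensional associative real graded division algebras;
\item[(ii)] the five alternative algebras $\OO$ (trivially graded), $\OO\otimes\RR[X]/(X^2\pm1)$ and $C(\HH,\pm1)$;
\item[(iii)] the six nonalternative algebras $\TC(\HH,\pm1)$, $C(\OO,\pm1)$ and $\TC(\OO,\pm1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly $A_0\ne0$. Each nonzero element of $A_0$ generates a finite dimensional commutative associative algebra without zero divisors, that is, a field. The unity $f$ of this field satisfies $f(fa-a)=0=(af-a)f$ for $a\in A_0$, so it is the unity of $A_0$. Thus $A_0$ is an algebraic alternative division algebra. By Zorn's theorem, in the form \cite[Theorem 3.6]{BSS}, it is $\RR$, $\CC$, $\HH$ or $\OO$.

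Multiplication by a nonzero odd element embeds $A_1$ into $A_0$. Hence $A$ is finite dimensional, and therefore a graded division algebra. The associative case is Wall's theorem \cite{W}. Otherwise we apply Corollary \ref{Cdiv} with $Z=\RR$, and rescale the odd generator to make $\mu=\pm1$.

The eight doubles are pairwise nonisomorphic by Proposition \ref{Piso}. The other three algebras in (ii) are alternative with even part $\OO$, which no double is. They are distinguished by their centres $\RR$, $\CC$ and $\RR\times\RR$.
\end{proof}

\begin{remark}
Let us derive \cite[Theorem 5.7]{BSS}. Let $A$ be super-alternative and locally complex. A nonzero homogeneous $u$ has an inverse in $\RR+\RR u$, so by \eqref{alt} it is not a zero divisor. Thus Corollary \ref{Creal} applies. If $A$ is associative, it is $\RR$, $\CC$ or $\HH$ by Frobenius' theorem. In any case, the square of a nonzero odd element must be a negative real number. Of the algebras in (ii) and (iii), this leaves
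$$\OO,\qquad C(\HH,-1)=\OO,\qquad C(\OO,-1)=\SSS,\qquad \TC(\HH,-1),\qquad \TC(\OO,-1).$$
The algebras $\TO$ and $\TS$, defined in \cite{BSS} by multiplication tables, are not isomorphic to $\OO$ or $\SSS$. Hence $\TO\cong\TC(\HH,-1)$ and $\TS\cong\TC(\OO,-1)$.
\end{remark}

\begin{remark}
Neither identity in \eqref{alt} can be dropped. Take $\HH=\CC\oplus\CC j$ and an $\RR$-linear operator $J$ on $\CC j$ with $J^2=-1$. Redefine $iu$ to be $Ju$ for $u\in\CC j$, and keep the other products. The result is a graded division algebra satisfying the first identity in \eqref{alt}. The trace of the operator $u\mapsto i(ui)$ on the odd part is an invariant of the graded algebra, and it takes every value $-r-r^{-1}$ with $r>0$. So there is a continuum of such algebras already in dimension $4$. Their opposite algebras satisfy the second identity.

The invertible odd element in Theorem \ref{MT} is also needed. If in this example we replace all products of two odd elements by $0$, we get a super-alternative algebra with even part $\CC$. It is not associative unless $J$ commutes with right multiplication by $i$.
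\end{remark}

\end{document}
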